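\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bPi}{{\mathbf \Pi}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\iu}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Macroscopic frequency-locked clusters\\
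in a Kuramoto lattice with random frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a lattice of sinusoidally coupled oscillators with independent random frequencies
carry a frequency-locked cluster of macroscopic size at a fixed coupling strength?
The question goes back to Sakaguchi, Shinomoto, and Kuramoto and to Strogatz and Mirollo.
The answer is negative in one dimension. It has been expected to be negative in two
dimensions and positive in three or more.

We show that such clusters exist on the bilayer lattice $\Z^d\times\{0,1\}$, with coupling
at unit distance in the maximum norm, for every $d\ge2$. For every bounded nondegenerate
frequency distribution and all sufficiently large coupling strengths, independent of
the size of the lattice, there is a solution with a connected phase-locked cluster of density
close to one. For $d=1$ there is none. The solutions that we construct are of saddle type.
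The question remains open for typical initial data and for the single-layer cubic lattice.
\end{abstract}

\section{Introduction}

In the Kuramoto model (KM) with all-to-all coupling, sufficiently strong interaction forces
a positive fraction of the oscillators to rotate at a common frequency, although their
intrinsic frequencies are random \cite{Kur75,Str00}. In the mean field limit, the birth and
the stability of this partially locked state have been analyzed rigorously
\cite{Chi15,DFG18}. In 1987, Sakaguchi, Shinomoto, and Kuramoto asked whether the effect
survives when the oscillators sit on a lattice and interact only with their neighbors
\cite{SSK87}. The object of interest is a \emph{cluster}, i.e., a connected set of
oscillators with the same average frequency $\lim_{t\to\infty}\theta_a(t)/t$. A cluster is
macroscopic if its size is proportional to that of the lattice.

Strogatz and Mirollo \cite{SM88a,SM88b} proved that, at a fixed coupling strength, a large
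lattice cannot lock completely, and that a chain has no macroscopic clusters. They also
showed that in higher dimensions a macroscopic cluster, if there is one, must look like
a sponge. Their arguments apply to all solutions, stable or not, and leave the existence of
such clusters undecided. Renormalization arguments \cite{Dai88,Ost09} and simulations
\cite{HPC05,HCPT07,Lee10} suggest that macroscopic clusters are absent for $d=2$ and present
for $d\ge3$. Both statements are recorded as unproved in \cite[\S I.B]{OS16}. We know of
no finite-dimensional lattice on which a macroscopic cluster has been shown to exist for
sine coupling and independent, identically distributed frequencies.

In this paper, we settle the existence question for a lattice with two layers. For
$x,y\in\Z^d$ write $x\sim y$ if $\max_k|x_k-y_k|=1$. Let $\Lambda_n=\{1,\dots,n\}^d$ and place
two oscillators, $(x,+)$ and $(x,-)$, at every site $x\in\Lambda_n$. Two distinct
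oscillators $a,b\in V_n=\Lambda_n\times\{+,-\}$ are adjacent, $a\sim b$, if their sites are equal or
adjacent. In other words, $V_n$ is a slab of thickness two in $\Z^{d+1}$, coupled at unit
distance in the maximum norm. The KM on this graph is
\begin{equation}\label{KM}
\dot\theta_a=\omega_a+K\sum_{b\sim a}\sin(\theta_b-\theta_a),\qquad a\in V_n .
\end{equation}
Throughout, the $\omega_a$ are independent random variables with a common law, which has
bounded support and is not a point mass. The uniform law on an interval is an example.

Our main result is Theorem~\ref{thm.main}. Let $d\ge2$ and $\delta\in(0,1)$. There are
$K_0$ and $\Omega$, independent of $n$, such that with probability tending to one there is a
connected set $\cC\subset V_n$ with $|\cC|\ge(1-\delta)|V_n|$ and, for every $K\ge K_0$, a
solution of \eqref{KM} satisfying
\begin{equation}\label{lock}
|\theta_a(t)-\Omega t|\le\delta\qquad\mbox{for all } a\in\cC,\ t\ge0 .
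\end{equation}
Thus $\cC$ belongs to a single cluster. Moreover, the order parameter
$|V_n|^{-1}|\sum_a e^{\iu\theta_a(t)}|$ is at least $1-3\delta$ at all times. For $d=1$, and
in any dimension for weak coupling and a law without atoms, all clusters have logarithmic
size (Theorem~\ref{thm.absence}). Hence on this family of lattices macroscopic clusters can
exist exactly when $d\ge2$. In particular, a proof of their absence in the plane cannot rest
only on the dimension, the independence of the frequencies, and the form of the coupling.

The result has three limitations. First, it concerns existence. Our solutions lie on an
invariant manifold of saddle type, and we make no claim about typical initial data, which
are the subject of the simulations cited above. Second, the proof uses the second layer.
Third, it uses the boundedness of the frequencies. The problem for the single-layer square grid
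with Gaussian frequencies, as posed in \cite{OS16}, is not solved here.

A proof has to overcome two difficulties. A large lattice contains arbitrarily large regions
with a biased mean frequency. These must slip against the cluster without destroying it.
In addition, the regions that slip exert torques which we cannot compute, and which could
add up over long distances. To deal with the first difficulty, we use the fact that two
oscillators in antiphase at the same site exert no force on their neighbors. With such pairs
we cut the lattice into finite bodies that rotate almost freely. To deal with the second, we
find in a typical cell small groups of bodies whose dynamics contains a horseshoe. Different
orbits in the horseshoe exert different torques on the cell. One choice of the initial
condition then selects, for all cells and all times, the torques that keep the cells in step.

Several ingredients are borrowed. Groups of oscillators with zero total field were used to
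build tori of equilibria by Sclosa \cite{Scl23}. The slow manifold is obtained by the
Lyapunov--Perron method for slowly varying dichotomies \cite{Cop78,Fen79}, and the passage from
$\ell^2$ to $\ell^\infty$ follows the idea of \cite{DMS84}. Steering a system along the
periodic orbits of a chaotic set is the idea of Ott, Grebogi, and Yorke \cite{OGY90}; here no
external control is applied. We implement it by the graph transform \cite{HPS77} in the
maximum norm, as is customary for weakly coupled hyperbolic systems \cite{PS91}.

After the preliminaries in Section~\ref{sec.prelim}, we reduce \eqref{KM} to an equation for
the phases of the bodies in Section~\ref{sec.slow}. In Section~\ref{sec.steer}, we show that
any number of weakly coupled hyperbolic flows can be steered simultaneously. The horseshoe is
constructed in Section~\ref{sec.reg}. These results are combined in Section~\ref{sec.main}.

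\section{Preliminaries}\label{sec.prelim}

Passing to a rotating frame, we assume that the frequencies have mean zero. We fix
$\omega_-<0<\omega_+$ in the support of their law and put
$\bar\omega_x=(\omega_{x,+}+\omega_{x,-})/2$. With $\eps=1/K$, Equation~\eqref{KM} becomes
\begin{equation}\label{grad}
\dot\theta=\omega-\eps^{-1}\nabla U(\theta),\qquad
U(\theta)=-\sum_{\{a,b\}:\,a\sim b}\cos(\theta_a-\theta_b).
\end{equation}
Phases are real numbers. Norms and Lipschitz constants refer to the maximum norm, unless we
say otherwise.

\subsection{Bodies and cores}

\begin{df}\label{df.arr}
An \emph{arrangement of size $D$} is a partition of a box in $\Z^d$ into \emph{bodies} $B_i$, $i\in I$,
together with nonempty \emph{cores} $\hat B_i\subset B_i$, such that the following hold.
\begin{enumerate}
\item[(A1)] Every core is connected, and different cores are not adjacent.
\item[(A2)] Every $x\in B_i\setminus\hat B_i$ is either \emph{plain} or a \emph{contact}. A plain site
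is adjacent to $\hat B_i$ and to no other core. A contact has exactly three neighbors in $\hat B_i$,
exactly one in another core $\hat B_j$, and none in the remaining cores.
\item[(A3)] The box is divided into \emph{cells}, which are boxes with sides at most $D$. Every body lies in
one cell, and so do the two bodies involved in a contact.
\end{enumerate}
\end{df}

Arrangements are easy to produce. A \emph{block} is a cube $\{1,2,3\}^d+3z$, $z\in\Z^d$. For
$B\subset\Z^d$ let $B^\circ$ be the set of sites of $B$ all of whose neighbors lie in $B$. No site
outside $B$ is adjacent to $B^\circ$. Suppose $B$ is a box with sides at least $3$, or a union of
blocks connected through faces. Then $B^\circ$ is connected, and every site of $B\setminus B^\circ$ is
adjacent to it. (In the second case, $B^\circ$ contains the centers of the blocks and the segments
joining the centers of blocks with a common face.) Hence a partition into such sets, with
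$\hat B_i=B_i^\circ$, satisfies (A1) and (A2) and has no contacts. Contacts will be added in
\S\ref{sec.embed}.

In the rest of this section and in Section~\ref{sec.slow}, an arrangement is fixed. The constants
$C,c>0$ depend only on $d$, $D$, and the bound on $|\omega_a|$, and not on the size of the box.

\subsection{The manifold of equilibria}

Let
\begin{equation}\label{def-f}
f(u)=\arg(3+e^{\iu u}),\qquad
F(u)=f'(u)=\frac{1+3\cos u}{10+6\cos u}=\sum_{k\ge1}\frac{(-1)^{k-1}}{3^{k}}\cos ku ,
\end{equation}
where $f$ is smooth and $2\pi$-periodic. For $\phi\in\R^I$ and $x\in B_i$, set
\[
\Phi_x(\phi)=\begin{cases}\phi_i+f(\phi_j-\phi_i),& x\mbox{ is a contact with }\hat B_j,\\
\phi_i,&\mbox{otherwise.}\end{cases}
\]
Define the configuration $\Theta(\phi)$ by $\Theta_{x,+}=\Phi_x$ at all sites, $\Theta_{x,-}=\Phi_x$ at
core sites, and $\Theta_{x,-}=\Phi_x+\pi$ at all other sites. By (A2), at every site $x$ outside the cores
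\begin{equation}\label{field}
\sum_{y\sim x,\ y\text{ in a core}}e^{\iu\Phi_y}=h_xe^{\iu\Phi_x},\qquad h_x=h_x(\phi)\ge1 .
\end{equation}

Let $(\bP\theta)_i$ be the average of $\theta_a$ over the oscillators in $\hat B_i$, and let
$\cV=\ker\bP$. Since $\bP\Theta(\phi)=\phi$, the matrix $\bQ=\bI-D\Theta\,\bP$ is the projection onto
$\cV$ along $\ran D\Theta$. Let $\bPi$ be the orthogonal projection onto $\ran D\Theta$, and let
$\bH=D^2U(\Theta(\phi))$.

We call a matrix function of $\phi$ \emph{local} if it connects only indices at distance at most $C$,
and each entry depends on at most $C$ of the $\phi_i$ and has bounded derivatives of every order,
uniformly in the size of the box. A local matrix and its derivatives are bounded both in
$\ell^\infty$ and in $\ell^2$. The matrices $D\Theta,\bP,\bQ,\bH$ are local. So is $\bPi$, because
$D\Theta^\top D\Theta\ge\bI$ is block diagonal with respect to the cells.

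\begin{lem}\label{lem.hess}
For every $\phi$, $\nabla U(\Theta(\phi))=0$. There is a local matrix $\bL$ with values in $\cV$ such
that $\bL\bH v=v$ for $v\in\cV$. Moreover, $\ker\bH=\ran D\Theta$, and the nonzero eigenvalues of $\bH$
satisfy $c\le|\lambda|\le C$.
\end{lem}

\begin{proof}
With $Z_x=e^{\iu\theta_{x,+}}+e^{\iu\theta_{x,-}}$, we have, up to a constant,
\[
U=-\sum_{\{x,y\}:\,x\sim y}\operatorname{Re}Z_x\overline{Z_y}-\frac12\sum_x|Z_x|^2 .
\]
Put $\theta_{x,\pm}=\Theta_{x,\pm}+p_x\pm q_x$. Then $Z_x=2\cos q_x\,e^{\iu(\Phi_x+p_x)}$ in the cores and
$Z_x=2\iu\sin q_x\,e^{\iu(\Phi_x+p_x)}$ elsewhere. By (A1) and \eqref{field}, the expansion of $U$ in
$(p,q)$ has no linear terms. Let $\hat B$ be the union of the cores and
$\gamma_{xy}=\cos(\Phi_x-\Phi_y)$. The quadratic terms are
\[
\begin{split}
&2\sum_{\{x,y\}\subset\hat B}\big[(p_x-p_y)^2+q_x^2+q_y^2\big]+2\sum_{x\in\hat B}q_x^2
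+4\sum_{x\notin\hat B}q_x\Big(h_xp_x-\sum_{y\in\hat B}\gamma_{xy}p_y\Big)\\
&\qquad-2\sum_{x\notin\hat B}q_x^2-4\sum_{\{x,y\}\cap\hat B=\emptyset}\gamma_{xy}q_xq_y ,
\end{split}
\]
where $x\sim y$ in all terms that involve two sites.

Knowing $\bH v$ is the same as knowing the gradient of this form. We recover $v\in\cV$ in four steps.
The derivative in $p_x$, $x\notin\hat B$, equals $4h_xq_x$ and gives $q$ outside the cores. The derivative
in $q_x$, $x\in\hat B$, is a positive integer multiple of $q_x$ and gives $q$ in the cores. The derivatives in
$p_x$, $x\in\hat B_i$, then give the graph Laplacian of $p$ on $\hat B_i$. This determines $p$ there, because
$\hat B_i$ is connected and $p$ has mean zero on it. Finally, the derivative in $q_x$, $x\notin\hat B$, equals
$4h_xp_x$ plus known terms. Every step is local, and their composition is $\bL$.

Differentiating $\nabla U(\Theta)=0$ gives $\bH D\Theta=0$. As $\bH$ is injective on $\cV$, we get
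$\ker\bH=\ran D\Theta$. If $v\perp\ker\bH$, then $v=(\bI-\bPi)\bQ v$, so that
$\|v\|_2\le\|\bQ v\|_2\le C\|\bH\bQ v\|_2=C\|\bH v\|_2$.
\end{proof}

\subsection{Hyperbolic sets}\label{sec.hyp}

All hyperbolic sets below are compact invariant sets of flows and contain no equilibria. Such a set is
\emph{transitive} if it is the $\omega$-limit set of one of its points. We use three classical facts
(see \cite[Chapters 6, 18, 19]{KH95}).
\begin{enumerate}
\item[(H1)] \emph{Structural stability.} A hyperbolic set persists under $C^1$-small perturbations of the
vector field, up to an orbit equivalence close to the identity. Each of its periodic orbits, and the period
of that orbit, varies continuously.
\item[(H2)] \emph{The Birkhoff--Smale theorem.} A hyperbolic periodic orbit and a transverse homoclinic
orbit to it lie in a transitive, locally maximal hyperbolic set.
\item[(H3)] \emph{The Liv\v{s}ic theorem.} If a smooth function has zero integral over every periodic orbit of
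a transitive, locally maximal hyperbolic set, then on this set it is the derivative along the flow of a
continuous function.
\end{enumerate}

\begin{df}\label{df.switch}
Let $Y$ be a smooth vector field and $G$ a smooth function on the torus $\T^k$. The pair $(Y,G)$ is
\emph{switchable} if $Y$ has a transitive hyperbolic set $\cS$ containing two periodic orbits $O_\pm$ over which
the time averages of $G$ are different, $G_-<G_+$. We write $\bar G=(G_++G_-)/2$ and $\Delta=(G_+-G_-)/2$.
\end{df}

By (H1), switchability is preserved by perturbations that are small in $C^1$ for $Y$ and in $C^0$ for $G$.
It is also preserved if $Y$ or $G$ is multiplied by a positive constant, or if the derivative along $Y$ of a
function on $\T^k$ is added to $G$.

\section{The slow manifold reduction}\label{sec.slow}

For large $K$, the equilibria $\Theta(\phi)$ give rise to an invariant manifold of \eqref{grad}. The leading
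term of the vector field on it is $X(\phi)=\bP\bPi\omega$. Since $D\Theta X=\bPi\omega$,
\begin{equation}\label{lsq}
X(\phi)\mbox{ is the minimizer of }\quad
\xi\mapsto\sum_x\big(D\Phi_x(\phi)\,\xi-\bar\omega_x\big)^2 .
\end{equation}
In particular, different cells do not interact to leading order. We need estimates that are uniform in the size
of the box, so we give the proof of the reduction.

\begin{thm}\label{thm.slow}
There are $\eps_0,C>0$, depending only on $d$, $D$, and the bound on the frequencies, with the following
property. For $\eps\le\eps_0$ there is a map $X_\eps:\R^I\to\R^I$ with $|X_\eps|+\Lip X_\eps\le C\eps$ such that for every
solution of
\begin{equation}\label{reduced}
\dot\phi=X(\phi)+X_\eps(\phi)
\end{equation}
there is a solution of \eqref{grad} with $|\theta(t)-\Theta(\phi(t))|\le C\eps$ for all $t$.
\end{thm}

The proof rests on a lemma about the linearized problem.

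\subsection{The linearized problem}

Let $\bA(\phi)$ be the restriction of $\bQ\bH$ to $\cV$.

\begin{lem}\label{lem.lin}
Given $C_1,\beta>0$, the following holds for small $\eps$. If $|\dot\phi(t)|\le C_1$ on $\R$ and
$r:\R\to\cV$ is bounded and continuous, then
\begin{equation}\label{lin}
\eps\dot\zeta+\bA(\phi(t))\zeta=r(t)
\end{equation}
has a unique bounded solution in $\cV$. For $b=0$ and $b=\beta$,
\begin{equation}\label{lin-est}
\sup_te^{-b|t|}|\zeta(t)|\le C\sup_te^{-b|t|}|r(t)| .
\end{equation}
\end{lem}

\begin{proof}
First freeze $\phi$. Let $g_t(\lambda)=e^{-t\lambda}1_{\{\lambda>0\}}$ for $t>0$ and
$g_t(\lambda)=-e^{-t\lambda}1_{\{\lambda<0\}}$ for $t<0$. Put $\bG_\phi(t)=\bQ\,g_t(\bH)$ on $\cV$. Since
$\bH\bQ=\bH$ and $\bQ\bPi=0$, we have $\bG_\phi'=-\bA\bG_\phi$ for $t\ne0$, and the jump of $\bG_\phi$ at
$t=0$ is the identity. If $\bA v=\lambda v$ with $v\neq0$, then $\bH v\ne0$ is an eigenvector of $\bH$ in
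$\ran\bH$, so $\lambda$ is real and nonzero. Thus $\bG_\phi$ is the Green's function for bounded solutions of
the frozen equation.

By Lemma~\ref{lem.hess}, on the spectrum of $\bH$ the function $g_t$ agrees with a function whose
$C^{d+1}$ norm on $[-C,C]$ is at most $Ce^{-c|t|}$. By Jackson's theorem, it is approximated there by a
polynomial of degree $m$ with error $Ce^{-c|t|}(1+m)^{-d-1}$. Such a polynomial in $\bH$ has no entries between
oscillators at distance greater than $m$. Hence the entries of $g_t(\bH)$ at distance $m$ are bounded by
$Ce^{-c|t|}(1+m)^{-d-1}$. Summing over a row, we obtain
\begin{equation}\label{green}
|\bG_\phi(t)|\le Ce^{-c|t|}.
\end{equation}

Now let $\phi$ depend on $t$. The operator
$r\mapsto\eps^{-1}\int\bG_{\phi(s)}((t-s)/\eps)\,r(s)\,ds$, followed by $\eps\,d/dt+\bA(\phi(t))$, is the identity
plus an operator of norm $O(\eps)$ on bounded continuous functions. This follows from \eqref{green} and
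$|\bA(\phi(t))-\bA(\phi(s))|\le CC_1|t-s|$. So \eqref{lin} has a bounded solution. For any bounded solution,
freezing the coefficients at time $t$ gives
\[
|\zeta(t)|\le\frac C\eps\int e^{-c|t-s|/\eps}\big(|r(s)|+C_1|t-s|\,|\zeta(s)|\big)ds .
\]
For $\eps\beta\le c/2$, the last term contributes $O(\eps)$ times the weighted norm of $\zeta$ and can be
absorbed. This proves \eqref{lin-est} and uniqueness.
\end{proof}

\subsection{The invariant graph}

\begin{proof}[Proof of Theorem~\ref{thm.slow}]
Let $w_0(\phi)=\bL(\bI-\bPi)\omega\in\cV$. By Lemma~\ref{lem.hess}, $\bH w_0=(\bI-\bPi)\omega$. We look for
solutions in the form
\[
\theta=\Theta(\phi)+\eps w,\qquad w=w_0(\phi)+\eps\zeta,\qquad\zeta\in\cV .
\]
By Taylor's formula, \eqref{grad} reads $\dot\theta=\omega-\bH w+\eps E=\bPi\omega+\eps(E-\bH\zeta)$, where
$E=E(\phi,w,\eps)$ is bounded and Lipschitz in $(\phi,w)$ for bounded $w$. Applying $\bP$ and $\bQ$, we arrive at
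the equivalent system
\begin{equation}\label{slowfast}
\dot\phi=X(\phi)+\eps\mathcal R_1(\phi,\zeta),\qquad
\eps\dot\zeta+\bA(\phi)\zeta=\mathcal R_2(\phi,\zeta),
\end{equation}
with $\mathcal R_1=\bP(E-\bH\zeta)$ and $\mathcal R_2=\bQ E-Dw_0\,(X+\eps\mathcal R_1)$. Suppose $|\zeta|\le M$ and
$\eps M\le1$. Then $|\mathcal R_1|+\Lip\mathcal R_1\le C(1+M)$. Further, $\mathcal R_2$ is bounded by $C$, is $C$-Lipschitz in
$\phi$, and is $C\eps$-Lipschitz in $\zeta$. Here $C$ does not depend on $M$.

Consider the maps $h:\R^I\to\cV$ with $|h|\le M$ and $\Lip h\le M$. For such $h$ and $\phi_0\in\R^I$, solve
$\dot\phi=X(\phi)+\eps\mathcal R_1(\phi,h(\phi))$, $\phi(0)=\phi_0$. For small $\eps$, this vector field is bounded by
$C_1=\sup|X|+1$ and has Lipschitz constant at most $\beta=\Lip X+1$. Let $\zeta$ be the bounded solution of \eqref{lin}
with $r=\mathcal R_2(\phi,h(\phi))$, and set $(\mathcal Th)(\phi_0)=\zeta(0)$. By \eqref{lin-est}, $|\zeta|\le C_2$.

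Take a second pair $(\tilde h,\tilde\phi_0)$. By Gronwall's inequality,
\[
|\phi(t)-\tilde\phi(t)|\le e^{\beta|t|}\big(|\phi_0-\tilde\phi_0|+C(1+M)\eps\sup|h-\tilde h|\big).
\]
The difference $\zeta-\tilde\zeta$ solves \eqref{lin} with a bounded right-hand side of size at most
$C|\phi-\tilde\phi|+C\eps\sup|h-\tilde h|$. So \eqref{lin-est} with $b=\beta$ yields
\[
|(\mathcal Th)(\phi_0)-(\mathcal T\tilde h)(\tilde\phi_0)|\le C_3|\phi_0-\tilde\phi_0|+C(1+M)\eps\sup|h-\tilde h| .
\]
The constants $C_2,C_3$ do not depend on $M$. With $M=\max(C_2,C_3)$ and $\eps$ small, $\mathcal T$ is a contraction of
our set of maps into itself. For its fixed point $h$, a shift of time shows that $\zeta(t)=h(\phi(t))$. Hence the graph
of $h$ is invariant under \eqref{slowfast}, and we take $X_\eps(\phi)=\eps\mathcal R_1(\phi,h(\phi))$.
\end{proof}

\section{Steering of weakly coupled hyperbolic flows}\label{sec.steer}
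Let $(Y,G)$ be switchable. We consider many copies of the flow of $Y$, coupled to each other and to neutral
variables $w_i$:
\begin{equation}\label{coupled}
\dot\chi_j=Y(\chi_j)+R_j(\chi,w),\quad j\in\mathcal J,\qquad
\dot w_i=W_i(\chi,w),\quad i\in\mathcal I .
\end{equation}
Here $\chi_j\in\R^k$, $w_i\in\R$, and $\mathcal J,\mathcal I$ are finite sets. Each copy $j$ is assigned a neutral variable
$w_{i(j)}$. We want the copy to follow $O_+$ when this variable is ahead of a prescribed clock and $O_-$ when it is behind.

\begin{thm}\label{thm.steer}
For every $\delta>0$ there are $\eta,\tau>0$, depending only on $(Y,G,\delta)$, with the following property. Suppose that
$|R_j|\le\eta$, $\Lip R_j\le\eta$, and $\Lip W_i\le\eta$ for all $i,j$. Then for every $\Omega\in\R$, \eqref{coupled} has a solution
with $w(0)=0$ such that for all $j\in\mathcal J$, all integers $m\ge0$, and both choices of the sign,
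\begin{equation}\label{steer}
\pm\big(w_{i(j)}(m\tau)-\Omega m\tau\big)\ge\delta\quad\Longrightarrow\quad
\pm\frac1\tau\int_{m\tau}^{(m+1)\tau}\big(G(\chi_j(t))-\bar G\big)dt\ge\frac\Delta2 .
\end{equation}
\end{thm}

We begin with a lemma about one time step. Lift $\cS$ to $\R^k$ and denote the flow of $Y$ by $Y^t$. For $p\in\cS$ we have
the continuous splitting $\R^k=E^u_p\oplus E^s_p\oplus\R Y(p)$. Put $E^{cs}_p=E^s_p\oplus\R Y(p)$ and
\[
\|u+s+\vartheta Y(p)\|_p=\max\{|u|,|s|,|\vartheta|\},\qquad u\in E^u_p,\ s\in E^s_p .
\]
These norms are uniformly equivalent. Fix $T$ such that $DY^T$ expands $E^u$ and contracts $E^s$ by a factor of at least $100$.
For $p=(p_j)\in\cS^{\mathcal J}$ we use the product splitting and the maximum of the norms. Let $\Psi$ be the time-$T$ map of
\eqref{coupled}, and let $\rho>0$ be small. A \emph{plaque based at $p$} is a set
\[
\Gamma=\big\{(p+u+s(u),\,w(u)):\ u\in E^u_p,\ \|u\|_p\le\rho\big\},
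\]
where $s$ takes values in $E^{cs}_p$, the map $(s,w)$ is $1$-Lipschitz, and $\|s(0)\|_p\le\rho$. The point with $u=0$ is its
\emph{center}.

\begin{lem}\label{lem.plaque}
Let $\rho$ and $\eta/\rho$ be small, depending only on $Y$. For every plaque $\Gamma$ based at $p$, there are numbers
$|\vartheta_j|\le3\rho$ with the following property. If $q_j=Y^T(p_j)$ and $p_j'\in\cS$ satisfy
\begin{equation}\label{jump}
\|p_j'-Y^{T+\vartheta_j}(p_j)\|_{q_j}\le\rho/10,\qquad j\in\mathcal J,
\end{equation}
then $\Psi(\Gamma)$ contains a plaque based at $p'$.
\end{lem}

\begin{proof}
Below, $o(1)$ refers to the limit $\rho\to0$, $\eta/\rho\to0$ and is uniform in $p$, $\mathcal J$, and $\mathcal I$. By Gronwall's
inequality, for $\|v\|_p\le2\rho$ and all $w$,
\[
\Psi(p+v,w)=\big(q+DY^Tv+\mathcal N(v,w),\ w+\mathcal N'(v,w)\big),
\]
where $\|\mathcal N\|_q=o(\rho)$ and both $\mathcal N$ and $\mathcal N'$ have Lipschitz constant $o(1)$. On $\Gamma$, the unstable component
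of the image is $u'=DY^Tu+\mathcal N^u(u+s(u),w(u))$. By the contraction principle, for $\|u'\|_q\le2\rho$ this equation has a solution
with $\|u\|_p\le\rho/40$, which is a $\frac1{99}$-Lipschitz function of $u'$. The map $DY^T$ does not expand $E^{cs}$. Therefore,
$\Psi(\Gamma)$ contains a graph
\[
\big\{(q+u'+s'(u'),\,w'(u')):\ \|u'\|_q\le2\rho\big\}
\]
with $\Lip(s',w')\le\frac1{50}$. The stable component of $s'(0)$ is at most $\rho/20$. Let $\vartheta_j$ be the component of
$s_j'(0)$ along $Y(q_j)$; then $|\vartheta_j|\le3\rho$. Since
$Y^{T+\vartheta_j}(p_j)=q_j+\vartheta_jY(q_j)+O(\rho^2)$, condition \eqref{jump} implies that $z=q+s'(0)$ satisfies
$\|z-p'\|_q\le\rho/5$.

The splittings and the norms at $p'$ and $q$ differ by $o(1)$. Let $\pi^u,\pi^{cs}$ be the projections at $p'$, and put
\[
v(u')=z-p'+u'+s'(u')-s'(0).
\]
The restriction of $\pi^u$ to $E^u_q$ is an isomorphism with distortion $1+o(1)$, and its restriction to $E^{cs}_q$ has norm $o(1)$.
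Hence, for $\|u''\|_{p'}\le\rho$, the equation $\pi^uv(u')=u''$ has a solution with
$\|u'\|_q\le(1+o(1))(\|u''\|_{p'}+\rho/5)$, which is $(1+o(1))$-Lipschitz in $u''$. As a function of $u''$, the pair
$(\pi^{cs}v,w')$ has Lipschitz constant at most $\frac1{50}+o(1)$, and $\|\pi^{cs}v\|_{p'}\le\rho/2$ at $u''=0$. Its graph is the
required plaque.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.steer}]
Fix $\rho<\delta$ and $\eta$ as in Lemma~\ref{lem.plaque}. In one step, each base point moves along its orbit for a time
$T+\vartheta_j\in[T/2,2T]$. After that, we may move it within $\cS$ by any distance up to $c\rho$, for some $c>0$.

By transitivity, $\cS$ contains a finite orbit segment that first passes within $c\rho$ of every point of $\cS$, and later spends
a time $2T$ within $c\rho$ of $O_+$ and a time $2T$ within $c\rho$ of $O_-$ (distances are taken on the torus). We can jump onto
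this segment, follow it, and jump onto the periodic orbit of our choice. So each base point can be brought to $O_+$ or to $O_-$ in
at most $n_0=n_0(\rho)$ steps, whatever the numbers $\vartheta_j$ are. It can then be kept there without further jumps.

Let $\tau=n_1T$ with $n_1\gg n_0$. Start with a plaque $\Gamma_0$ on which $s\equiv0$ and $w\equiv0$, and construct plaques
$\Gamma_{l+1}\subset\Psi(\Gamma_l)$ as follows. At step $l=mn_1$, evaluate $w_{i(j)}-\Omega m\tau$ at the center of $\Gamma_l$. During the
next $n_1$ steps, bring the $j$th base point to $O_+$ if this number is positive, and to $O_-$ otherwise. The sets
$\bigcap_{l\le l_0}\Psi^{-l}(\Gamma_l)$ are nonempty, compact, and decreasing in $l_0$. Hence there is a solution that lies in $\Gamma_l$
at time $lT$ for every $l\ge0$.

On a plaque, $w$ differs from its value at the center by at most $\rho<\delta$. So under the hypothesis of \eqref{steer} the base point
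is sent to $O_\pm$. During each step, $\chi_j$ stays within $O(\rho)$ of the orbit of its base point. The integral of $G(\chi_j)$ over
the step therefore differs by $O(\rho)$ from the integral of $G$ along that orbit over the time $T+\vartheta_j$. The last $n_1-n_0$ of these
pieces form a single segment of $O_\pm$, of duration $\tau(1+O(\rho)+O(n_0/n_1))$. Thus the average of $G(\chi_j)$ over
$[m\tau,(m+1)\tau]$ equals $G_\pm+O(\rho)+O(n_0/n_1)$. Choosing first $\rho$ small and then $n_1$ large gives \eqref{steer}.
\end{proof}

\section{The regulator}\label{sec.reg}

In this section, we find a finite pattern of bodies and frequencies whose slow dynamics is switchable.

A \emph{regulator} is a cube made of blocks, with the following data. The cube is partitioned into bodies $B_0,\dots,B_k$, which are
unions of blocks connected through faces, and single blocks, called \emph{fillers}. The body $B_0$ reaches the boundary of the cube and will
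later be joined to the surrounding medium. The core of $B_i$ consists of $B_i^\circ$ and possibly some additional sites, so that (A1) and (A2)
hold, also after $B_0$ is enlarged outside the cube. All contacts are between $B_0,\dots,B_k$. Finally, every site $x$ of the cube carries a
nominal frequency $\omega^*_x\in\{\omega_-,\omega_+\}$.

For $x\in B_0\cup\dots\cup B_k$ and $\chi\in\R^k$, let $\Phi^0_x(\chi)$ be the value of $\Phi_x$ when $B_0$ has phase $0$ and $B_i$ has phase
$\chi_i$. With sums over all these sites, define
\begin{equation}\label{YG}
g=\sum_x\nabla\Phi^0_x\,(\nabla\Phi^0_x)^\top,\quad
Y=g^{-1}\sum_x\omega^*_x\nabla\Phi^0_x,\quad
S=\sum_x\Phi^0_x,\quad G=\nabla S\cdot Y .
\end{equation}
Thus $Y$ is the minimizer in \eqref{lsq} when $B_0$ is held at rest. Both $Y$ and $G$ are defined on $\T^k$.

\begin{thm}\label{thm.reg}
For every $d\ge2$ and $\omega_-<0<\omega_+$, there is a regulator for which $(Y,G)$ is switchable.
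\end{thm}

We first construct a switchable system of three phases with general coupling functions. We then replace these functions by the function $F$
from \eqref{def-f}, and finally embed the resulting network in the lattice.

\subsection{A system of three phases}

In this subsection and the next, $x,y,z$ denote angles.

\begin{lem}\label{lem.three}
There are smooth $2\pi$-periodic functions $a_1,a_2,a_3$ and numbers $\nu,\mu>0$ such that the system
\begin{equation}\label{three}
\begin{split}
\dot x&=a_1(x)+a_3(x-y)+\mu\sin(z-x),\\
4\dot y&=a_2(y)-a_3(x-y),\\
\dot z&=\nu-\mu\sin(z-x),
\end{split}
\end{equation}
together with the function $G=\dot x+4\dot y+\dot z$, is switchable.
\end{lem}

\begin{proof}
Choose smooth functions $\gamma,v$ on $[0,2\pi]$ such that $|\gamma'|\le1/2$, $v>0$ on $(0,2\pi)$, and
\[
\gamma(x)=-x/2,\ \ v(x)=x\ \mbox{ near }0,\qquad
\gamma(x)=(x-2\pi)/2,\ \ v(x)=2\pi-x\ \mbox{ near }2\pi .
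\]
Then $|\gamma|<2$, and $x\mapsto x-\gamma(x)$ is a diffeomorphism of $[0,2\pi]$. Take any smooth periodic $a_2$ with $a_2(y)=-2y$ for
$|y|\le2$, and define
\[
a_3(x-\gamma(x))=-2\gamma(x)-4\gamma'(x)v(x),\qquad a_1(x)=v(x)-a_3(x-\gamma(x)).
\]
Substitution shows that $a_3(u)=2u$ and $a_1(u)=-2u$ for small $u\ge0$, and that $a_3(2\pi+u)=2u$ and $a_1(2\pi+u)=-2u$ for small $u\le0$.
So both functions extend smoothly and periodically.

Let $\mu=0$. Near the origin, the first two equations read $\dot x=-2y$, $\dot y=-x/2$. This is a saddle with zero divergence. On the curve
$y=\gamma(x)$ we have $\dot x=v(x)$ and $\dot y=\gamma'(x)v(x)$. Hence this curve is a homoclinic orbit $(x_0(t),y_0(t))$, along which $x$
increases by $2\pi$.

For small $\mu$, use $t=z/\nu$ as the independent variable. To first order in $\mu$, the planar vector field is then perturbed by
$\mu(\sin(\nu t-x),0)$ and by a multiple of itself. The bounded solution of the adjoint variational equation along the homoclinic orbit is
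$\kappa(t)(\dot y_0,-\dot x_0)$, where $\kappa$ is the exponential of minus the integral of the divergence. The function $\kappa$ is positive and bounded.
The Melnikov function is therefore
\[
\mathcal M(\alpha)=\int_\R\kappa(t)\dot y_0(t)\sin(\nu t+\alpha-x_0(t))\,dt
=\operatorname{Im}\Big(e^{\iu\alpha}\int_\R\kappa\,\dot y_0\,e^{-\iu x_0}e^{\iu\nu t}dt\Big).
\]
The last integral is the Fourier transform of a nonzero, exponentially decaying function. It is analytic in $\nu$, and we fix $\nu>0$ where it
does not vanish. Then $\mathcal M$ has a simple zero. By Melnikov's theorem \cite{Pal84}, a simple zero implies that for small $\mu>0$ the periodic
orbit which continues the saddle has a transverse homoclinic orbit close to the unperturbed one. Let $\cS$ be the set given by (H2).

Suppose that $G$ has the same average $G_0$ over all periodic orbits in $\cS$. The periodic orbit just mentioned gives $G_0=\nu+O(\mu)$.
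Parametrize it and the homoclinic orbit by $z\in[-2\pi m,2\pi m]$. On the torus, their distance is at most $Ce^{-c|z|}$, uniformly in small $\mu$, by the
stable manifold theorem. Since $dt=dz/(\nu-\mu\sin(z-x))$, the durations of the two segments differ by $O(\mu)$, uniformly in $m$. The integrals of
$G$ over them are the increments of $x+4y+z$, and their difference tends to $2\pi$ as $m\to\infty$. The integral of $G-G_0$ over the periodic segment is zero.
Hence its integral over the homoclinic segment tends to $2\pi+O(\mu)$. However, both ends of this segment converge to the same point of $\cS$, so by (H3) the
limit is zero. For small $\mu$ this is a contradiction.
\end{proof}

\subsection{A planar network}

\begin{lem}\label{lem.planar}
There are a planar graph with vertices $0,1,\dots,k$, numbers $m_i>0$ and $\nu_i\in\R$, and an antisymmetric matrix $(c_{ij})$ supported on the edges, such
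that the system
\begin{equation}\label{network}
m_i\dot\chi_i=\nu_i+\sum_{j=0}^kc_{ij}F(\chi_i-\chi_j),\quad i=1,\dots,k,\qquad\chi_0=0,
\end{equation}
together with the function $\sum_im_i\dot\chi_i$, is switchable.
\end{lem}

\begin{proof}
System \eqref{three} describes three phases with masses $1,4,1$ and a fixed phase $0$. They interact along the edges $(x,0)$, $(y,0)$, $(x,y)$, $(x,z)$ of
a planar graph. An edge $(i,j)$ exerts a force $a(\chi_i-\chi_j)$ on $i$ and the opposite force on $j$, where $a$ depends on the edge. Moving constants into the
$\nu_i$, we may assume that each $a$ has mean zero.

Let $u_0=\arccos(-1/3)$. Then $F(u_0)=0$ and $F'(u_0)<0$. The number $u_0/\pi$ is irrational, because the only rational values of the cosine at rational
multiples of $\pi$ are $0,\pm\frac12,\pm1$ \cite{Niv56}. Hence the closed linear span of $F(\cdot+ru_0)$, $r\ge1$, in $C^1$ contains all translates of $F$.
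By \eqref{def-f}, it contains all trigonometric polynomials of mean zero. Since switchability is an open property, we may replace each $a$ by a finite sum
$\sum_{r=1}^{r_0}c_rF(u+ru_0)$.

Now replace the edge $(i,j)$ by a path $i=i_0,i_1,\dots,i_{r_0}$ and the edges $(i_r,j)$, $r\ge1$. The graph remains planar. Put $c_{i_rj}=c_r$ and
$c_{i_ri_{r-1}}=A$, where $A$ is large. The paths issuing from a vertex $i$ form a tree. Distribute the mass of $i$ among the vertices of this tree, and let
the constant force $\nu_i$ act on $i$ alone. This gives a system of the form \eqref{network}.

The differences $\chi_{i_r}-\chi_{i_{r-1}}$ are fast variables. The fast subsystem has an equilibrium at which all of them equal $u_0$. Its linearization is
$AF'(u_0)$ times a positive definite matrix, because the incidence matrix of a tree has full rank. The centers of mass of the trees are slow variables, since
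the forces of size $A$ cancel in their equations. By Fenichel's theorem \cite{Fen79}, for large $A$ there is an invariant three-dimensional torus that attracts at a
rate of order $A$, and the vector field on it converges in $C^1$ to the reduced one as $A\to\infty$. In the reduced system $\chi_{i_r}=\chi_i+ru_0$, so it is our switchable
three-phase system. A hyperbolic set on the torus is hyperbolic in the whole phase space, with the transverse directions added to $E^s$. The function
$\sum m_i\dot\chi_i$ is the same for the trees and for their centers of mass.
\end{proof}

\subsection{The embedding in the lattice}\label{sec.embed}

\begin{proof}[Proof of Theorem~\ref{thm.reg}]
Draw the graph of Lemma~\ref{lem.planar} inside the unit square, with vertex $0$ on the outer face. Represent the vertices by disjoint squares, of area $\lambda m_i$
for $i\ge1$, where $\lambda>0$ is small. Represent the edges by disjoint arcs made of horizontal and vertical segments. Add one such arc from the square of vertex $0$ to the
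boundary.

Take a cube with a side of $\ell$ blocks, where $\ell$ is large. Copy the picture, scaled by $\ell$, into a central two-dimensional layer of blocks. Turn the arcs into
corridors of width $\lfloor\sqrt\ell\rfloor$ blocks. Cut the corridor of each edge across a straight part, and attach its two pieces to the squares at its ends. Attach the extra
corridor to the square of vertex $0$. This defines $B_0,\dots,B_k$, and
\[
|B_i|=(3^d\lambda m_i+o(1))\ell^2,\qquad i\ge1 .
\]
All other blocks are fillers.

Next we create contacts. Consider the cut between $B_i$ and $B_j$. Say it is normal to $e_1$ and extends along $e_2$. Let $o$ and $o+3e_1$ be the centers of two facing blocks of
$B_i$ and $B_j$, not at an end of the cut. Add the site $o+2e_1$, a \emph{pin}, to the core of $B_j$. It is adjacent to $B_j^\circ$ and to no other core. Its neighbors outside
$B_j$ are the $3^{d-1}$ sites $o+e_1+\xi$ of $B_i$, where $\xi\perp e_1$ and $|\xi|\le1$. Each of these has exactly three neighbors in $B_i^\circ$, namely
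$o+(\xi_2+s)e_2$ with $s\in\{-1,0,1\}$. (For $d\ge3$, recall that $B_i$ is one block thick in the directions $e_3,\dots,e_d$.) Thus these sites become contacts. Pins in different blocks on
the same side of the cut have disjoint neighborhoods, so (A1) and (A2) are preserved.

At a contact $x$ created in this way, $\partial\Phi_x/\partial\chi_j=F(\chi_j-\chi_i)$ and $\partial\Phi_x/\partial\chi_i=1-F(\chi_j-\chi_i)$. Let $M=\ell^{1/4}$. Place $O(M)$ pins on
one side of each cut. Choose their number, and give their contacts the frequency $\omega_+$ or $\omega_-$, so that the sum of $\omega_x^*$ over these contacts is $Mc_{ji}+O(1)$.
Since $|B_i|\gg M$ and $\omega_-<0<\omega_+$, we can choose the remaining frequencies so that $\sum_{x\in B_i}\omega^*_x=M\nu_i+O(1)$ for $i\ge1$. All other nominal frequencies are
arbitrary. As $\ell\to\infty$, we have in $C^1$
\[
\begin{split}
g&=3^d\lambda\ell^2\big(\operatorname{diag}(m_i)+o(1)\big),\\
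\sum_x\omega^*_x\,\partial_i\Phi^0_x&=M\Big(\nu_i+\sum_jc_{ij}F(\chi_i-\chi_j)+o(1)\Big).
\end{split}
\]
So a positive multiple of $Y$ converges in $C^1$ to the vector field \eqref{network}. Moreover, $S$ equals $\sum_{i\ge1}|B_i|\chi_i$ plus a function on $\T^k$. Hence $G$ differs from
$\sum_i|B_i|Y_i$ by a derivative along the flow, and a positive multiple of the latter function converges uniformly to $\sum_im_i\dot\chi_i$. By Lemma~\ref{lem.planar} and the remarks after
Definition~\ref{df.switch}, $(Y,G)$ is switchable for large $\ell$.
\end{proof}

\section{Macroscopic clusters}\label{sec.main}

We are now in a position to prove the main result.

\begin{thm}\label{thm.main}
Let $d\ge2$ and $\delta\in(0,1)$. Suppose that the frequencies are independent, with a common law that has bounded support and is not a point mass. Then there are $K_0<\infty$ and
$\Omega\in\R$ such that the following holds with probability tending to one as $n\to\infty$. There is a connected set $\cC\subset V_n$ with $|\cC|\ge(1-\delta)|V_n|$ such that, for every
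$K\ge K_0$, Equation~\eqref{KM} has a solution for which all average frequencies exist and
\[
|\theta_a(t)-\Omega t|\le\delta\qquad\mbox{for all }a\in\cC,\ t\ge0 .
\]
On the infinite lattice $\Z^d\times\{+,-\}$, the same holds almost surely, with a connected set $\cC$ of lower density at least $1-\delta$.
\end{thm}

\subsection{Preparation}

Fix a regulator from Theorem~\ref{thm.reg}. Let $\eta,\tau$ be given by Theorem~\ref{thm.steer} for its pair $(Y,G)$, with $\delta/4$ in place of $\delta$. We use four more parameters,
which are chosen in this order: a small tolerance $\sigma$, a small density $\varrho$, a large integer $L$, and a small $\eps=1/K$. From now on, the constants in $O(\cdot)$ and $C$ depend only on
the regulator and on the bound on the frequencies. Constants that also depend on $L$ are denoted by $C_L$.

Divide $\Lambda_n$ into cells that are cubes of side $3L$ made of blocks, except that the last cell in each direction has a side between $3L$ and $6L$. Let $v=(3L)^d$ and
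$J=\lfloor\varrho v\rfloor$. In each cubic cell, fix a regular array of at least $cv$ copies of the cube of the regulator, separated from each other and from the boundary of the cell by layers of blocks.
Call a copy \emph{suitable} if $|\omega_{x,\pm}-\omega^*_x|\le\sigma$ at all of its sites. This has a probability $p_\sigma>0$. Call a cell of side $3L$ \emph{good} if it contains at least $J$ suitable
copies and
\begin{equation}\label{good}
\Big|\sum_{x\in\text{cell}}\bar\omega_x\Big|\le\sigma J .
\end{equation}
Different cells are good independently. If $\varrho<cp_\sigma$, then by the law of large numbers the probability that a cell of side $3L$ is good tends to one as $L\to\infty$.

We now define an arrangement of size $6L$. A cell that is not good is a single body. In a good cell, we install the regulator in $J$ suitable copies. The bodies $B_0$ of these regulators and all sites of the
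cell outside them form one body, the \emph{host}. It is a union of blocks connected through faces. Every core consists of $B^\circ$ and the pins in $B$. All sites of the host outside the regulators are core sites
or plain sites.

Let $\psi$ be the phase of the host of a good cell, and let $\chi_j\in\R^k$ be the phases of the bodies $B_1,\dots,B_k$ of its $j$th regulator relative to $\psi$. On $B_0\cup\dots\cup B_k$ we have
$\Phi_x=\psi+\Phi^0_x(\chi_j)$. Let $b$ be the sum of $\omega^*_x$ over the fillers of one regulator.

\begin{lem}\label{lem.cell}
For small $\varrho$, the equation $\dot\phi=X(\phi)$ takes the following form in a good cell:
\begin{eqnarray}
\label{chi}
\dot\chi_j&=&Y(\chi_j)+O(\sigma+\varrho),\\
\label{psi}
\dot\psi&=&-\varrho\Big(b+\frac1J\sum_{j=1}^JG(\chi_j)+O(\sigma+\varrho+J^{-1})\Big).
\end{eqnarray}
The remainder in \eqref{chi} has Lipschitz constant $O(\sigma+\varrho)$, and the right-hand side of \eqref{psi} has Lipschitz constant $O(\varrho)$. Fillers, and cells that are not good, rotate at constant speeds.
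\end{lem}

\begin{proof}
By \eqref{lsq}, a body that takes part in no contacts rotates at the mean of $\bar\omega_x$ over its sites. The normal equations of \eqref{lsq} for $\dot\chi_j$ and $\dot\psi$ are
\[
\dot\chi_j=Y_j(\chi_j)-\dot\psi\,(g^{-1}\nabla S)(\chi_j),\qquad
v'\dot\psi+\sum_j\nabla S(\chi_j)\cdot\dot\chi_j={\sum_x}'\,\bar\omega_x .
\]
Here $Y_j$ is given by \eqref{YG} with the actual frequencies, so that $Y_j=Y+O(\sigma)$ in $C^1$. The primed sum runs over the $v'=v-O(J)$ sites of the cell that are not in fillers. By \eqref{good}, it equals
$-J(b+O(\sigma))$. Eliminating $\dot\chi_j$, we find
\[
\dot\psi=\frac{\sum'_x\bar\omega_x-\sum_j(\nabla S\cdot Y_j)(\chi_j)}{v'-\sum_j(\nabla S\cdot g^{-1}\nabla S)(\chi_j)} .
\]
The numerator is $O(J)$, the denominator is $v-O(J)$, and both have Lipschitz constant $O(J)$. Since $J/v=\varrho(1+O(J^{-1}))$, all assertions follow.
\end{proof}

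\subsection{Locking of the good cells}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Set $\Omega=-\varrho(b+\bar G)$. We apply Theorem~\ref{thm.steer} to the reduced equation \eqref{reduced}. The index $j$ runs over the regulators of all good cells. The neutral variables $w_i$ are the phases of the
hosts, of the fillers, and of the remaining cells. To each regulator we assign the phase of its host. By Lemma~\ref{lem.cell} and Theorem~\ref{thm.slow}, the hypotheses hold as soon as
$C(\sigma+\varrho)+C_L\eps\le\eta$.

Consider the solution given by Theorem~\ref{thm.steer}, and put $e(t)=\psi(t)-\Omega t$ in a good cell. We may choose the parameters so that \eqref{psi} and Theorem~\ref{thm.slow} give
\[
\Big|\dot e+\frac\varrho J\sum_j\big(G(\chi_j)-\bar G\big)\Big|\le C\varrho(\sigma+\varrho+J^{-1})+C_L\eps\le\frac{\varrho\Delta}4 .
\]
In particular, $|\dot e|\le C\varrho$. By \eqref{steer}, if $e(m\tau)\ge\delta/4$, then $e((m+1)\tau)<e(m\tau)$. If $e(m\tau)\le-\delta/4$, then $e((m+1)\tau)>e(m\tau)$. Since $e(0)=0$, induction gives
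$|e(m\tau)|\le\delta/4+C\varrho\tau$. For small $\varrho$, therefore,
\[
|e(t)|\le\delta/4+2C\varrho\tau\le\delta/2\qquad\mbox{for all }t\ge0 .
\]
None of the conditions on $\sigma,\varrho,L,\eps$ involves $n$.

In a good cell, consider both oscillators at each core site of the host and the oscillator $(x,+)$ at each of its plain sites. For these oscillators $\Theta_a=\psi$. So the solution of \eqref{KM} provided by
Theorem~\ref{thm.slow} satisfies \eqref{lock} for them, if $C_L\eps\le\delta/2$. They form a connected set, which contains all but a fraction $O(\varrho+L^{-1})$ of the oscillators of the cell. The sets of two
good cells with a common face are adjacent.

For site percolation in a box of $\Z^d$, $d\ge2$, with parameter close enough to one, the largest open cluster contains at least a fraction $1-\delta/4$ of the sites with probability tending to one as the box grows
\cite{DP96}. Apply this to the good cells, with $L$ large, and let $\cC$ be the union of the above sets over the largest cluster. The cells at the boundary contain a vanishing fraction of the sites. Hence
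$\cC$ is connected and $|\cC|\ge(1-\delta)|V_n|$ with probability tending to one. The set $\cC$ does not depend on $K$.

On the infinite lattice, tile $\Z^d$ by cells of side $3L$. Almost surely the good cells form an infinite cluster, whose density tends to one as $L\to\infty$, and we define $\cC$ from it. The construction above applies to
every finite box of cells and locks all good cells in that box. The solutions have uniformly bounded derivatives. Modulo $2\pi$ in the initial values, a subsequence converges for each oscillator, locally uniformly in
time, as the boxes exhaust $\Z^d$. The limit solves the infinite system and satisfies \eqref{lock}.

It remains to arrange that all average frequencies exist. Pass to the frame rotating at speed $\Omega$ and regard the phases modulo $2\pi$. Consider the initial conditions for which $\theta_a(t)\in[-\delta,\delta]$ for all $a\in\cC$ and
$t\ge0$. They form a nonempty, compact, forward invariant set (in the product topology, if the lattice is infinite). This set carries an invariant probability measure. By Birkhoff's theorem, for almost every point the
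time averages of all the continuous functions $\dot\theta_a$ exist. Any such point gives the required solution.
\end{proof}

\begin{rem}
The oscillators in $\cC$ contribute at least $(1-\delta)\cos\delta$ to the order parameter, and the others subtract at most $\delta$. This gives the bound $1-3\delta$ stated in the Introduction. The set $\cC$ avoids all
cells that are not good, so it is a sponge, as \cite{SM88a} leads one to expect.
\end{rem}

\subsection{Absence of large clusters}

Neither the condition $d\ge2$ nor a lower bound on $K$ can be dropped from Theorem~\ref{thm.main}. The first part of the next statement is the analogue for our lattice of the theorem of Strogatz and Mirollo on chains.

\begin{thm}\label{thm.absence}
Suppose that either {\rm(i)} $d=1$ and $K>0$ is arbitrary, or {\rm(ii)} the law of the frequencies has no atoms and $K>0$ is small enough. Then there is $C$ such that, with probability tending to one, every cluster of every solution
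whose average frequencies $\Omega_a$ exist has at most $C\log n$ elements.
\end{thm}

\begin{proof}
(i) Let $\kappa=(\omega_+-\omega_-)/10$ and $\alpha\in\{\omega_-,\omega_+\}$. An \emph{$\alpha$-run} is an interval of $\ell$ sites on which all frequencies are within $\kappa$ of $\alpha$. On such a run, put
$u_a=\theta_a-\alpha t$, multiply \eqref{KM} by $\dot u_a$, sum, and average over time. The edges inside the run contribute the derivative of a bounded function. At most eight edges leave the run, and $|\dot u_a|\le\kappa+5K$.
By the Cauchy--Schwarz inequality,
\[
\sum_{a\in\text{run}}(\Omega_a-\alpha)^2\le2\ell\kappa^2+16K(\kappa+5K).
\]
Fix $\ell$ so large that the right-hand side is at most $4\ell\kappa^2$. Then at some site of the run both average frequencies are within $2\kappa$ of $\alpha$. A cluster that crosses the run meets this site. So no cluster crosses both
an $\omega_-$-run and an $\omega_+$-run. With probability tending to one, every interval of length $C\log n$ contains runs of both kinds.

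(ii) We have $|\Omega_a-\omega_a|\le2\cdot3^dK$. Hence the frequencies in a cluster differ by at most $4\cdot3^dK$. For a given set of $m$ oscillators this has probability at most $q^{m-1}$, where
$q=\sup_s\mathbb P(|\omega_a-s|\le4\cdot3^dK)$ tends to zero with $K$. A given oscillator belongs to at most $(2\cdot3^de)^m$ connected sets of size $m$. A union bound with $m=\lceil C\log n\rceil$ completes the proof.
\end{proof}

\end{document}
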